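\documentclass[conference]{IEEEtran}
\usepackage{cite}
\usepackage{amsmath,amssymb,amsfonts}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}

\begin{document}

\title{Sharp Performance Guarantees for Quantum Neural Networks Relative to Quantum Support Vector Classifiers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A recent benchmark found that Quantum Neural Networks (QNNs) train less consistently than Quantum Support Vector Classifiers (QSVCs) but catch up on larger problems. We prove a worst-case form of this trend that holds for every feature map and any number of samples. We consider ancilla-free QNNs on $n$ qubits, at local minima where the Jacobian of the measurement has full rank. With two classes, the cross-entropy at every such minimum is within $1/(2^{(n+1)/2}-2)$ of the optimum for $n\ge5$, and some datasets have a gap of at least $1/(2^{(n+1)/2}+3)$. With output gain $R$ and a smoothed hinge loss, the error rate at every such minimum exceeds the hinge loss of any QSVC of norm at most $R/2$ by at most $4R^2/2^n$. This rate is also optimal. With three classes the trend fails: for every $n\ge4$ there is a dataset with a local minimum that loses more than 11 points of accuracy. The results concern ansatzes with exponentially many parameters, which a cross-entropy guarantee valid for all datasets requires.
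\end{abstract}

\section{Introduction}

Quantum Machine Learning (QML) offers two standard ways to classify encoded data \cite{havlicek}. A Quantum Support Vector Classifier (QSVC) passes the overlaps of the encoded states to a convex solver. A Quantum Neural Network (QNN), implemented as a Variational Quantum Classifier (VQC), trains a circuit that precedes a fixed measurement. The second problem is not convex, so its outcome depends on the local minimum that training reaches.

Villalba-Ferreiro, Mosqueira-Rey and Alvarez-Estevez \cite{source} compared the two models. On Iris, with three classes and four qubits, the best VQC and QSVC had accuracies $0.9233$ and $0.9589$. On MNIST-PCA, with two classes and five qubits, they had $0.9338$ and $0.9264$. The authors concluded that QSVCs are more consistent, and that VQCs gain ground on more complex problems and with deeper ansatzes. Two datasets cannot tell us when this trend holds or how fast it sets in.

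Existing theory answers part of the question. Kernel training is optimal for the regularized training loss \cite{schuld}, although variational models can generalize better \cite{jerbi}. Small circuits can have many poor local minima \cite{youwu,swamped}, while a single expectation value optimized over all unitaries has none \cite{rabitz}. Overparametrized QNNs have been studied through rank bounds \cite{larocca} and random models \cite{anschuetz}. For the squared loss, You et al.\ \cite{you} prove convergence under an eigenvalue condition along the training path, and analyze the one-sample case completely. The closest work is that of Ge et al.\ \cite{ge}. They derive first- and second-order conditions for objectives with several samples, and show that non-global local minima, or \emph{traps}, persist even when the ansatz can move in every direction. To our knowledge, the worst possible loss at these traps has not been determined.

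In this paper we determine it for binary classification, including the leading constant: the largest excess cross-entropy is $(1+o(1))2^{-(n+1)/2}$ (Theorem~\ref{th:ce}). We then show that every full-rank local minimum inherits the standard error guarantee of the QSVC, up to a term of optimal order (Theorems~\ref{th:svc} and~\ref{th:tight}). Nothing is assumed about separability, label noise or sample size. For three classes, the gap does not vanish at all (Theorem~\ref{th:three}). The idea of summing second-order conditions to compare a local optimum with a convex relaxation comes from work on low-rank semidefinite programs \cite{montanari,mei}, where the objective is linear and the constraints are different.

Section~\ref{sec:qml} defines the data and the models. Section~\ref{sec:three} treats three classes and Section~\ref{sec:two} treats two. Section~\ref{sec:disc} discusses the scope of the results. We report no experiments.

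\section{Quantum Machine Learning}
\label{sec:qml}

Throughout, $d=2^n$ and $k=d/2$. The operator and Frobenius norms are $\|\cdot\|$ and $\|\cdot\|_F$, and $t_+=\max(t,0)$.

\subsection{Datasets}

A dataset is a finite list of labeled inputs $(x,y)$ with positive weights that sum to one, and $\E$ denotes the weighted average. An input may occur with several labels. Binary labels are $\pm1$.

\subsection{Quantum Neural Networks}

\subsubsection{Feature map}
The feature map sends $x$ to an $n$-qubit density matrix $\rho=\rho(x)$. Our upper bounds allow any such map, including the ZFeatureMap and the ZZFeatureMap with any number of repetitions. Our examples use pure states only.

\subsubsection{Ansatz}
The ansatz $U(\theta)$ is followed by a fixed readout with projectors $\Pi_c$. Class $c$ has probability $\tr(P_c\rho)$, where $P_c(\theta)=U(\theta)^\dagger\Pi_cU(\theta)$. For three classes we read the measured bit string modulo three. For two classes we use any balanced readout, such as one bit or the parity of all bits. A binary VQC is then described by the projector $P$ of class $+1$, which lies on the manifold
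\[
\cP=\{P:\ P=P^\dagger=P^2,\ \tr P=k\}.
\]
We write $Q=I-P$. We will compare $\cP$ with the larger, convex set $\cE=\{E:0\preceq E\preceq I,\ \tr E=k\}$.

We call $\theta$ \emph{regular} if the derivative of $\theta\mapsto(P_c(\theta))_c$ is onto the tangent space of the manifold of projective measurements with the given ranks. This is a pointwise form of the local surjectivity assumed in \cite{ge,wiedmann}. It is available for EfficientSU2, the best ansatz in \cite{source}, which alternates $R_y$ and $R_z$ rotations on all qubits with a fixed CNOT ladder.

\begin{lemma}\label{lem:ansatz}
For $n\ge2$ there is $L_*=O(n^24^n)$ such that EfficientSU2 with any $L\ge L_*$ repetitions realizes every projective measurement with the given ranks at some regular $\theta$. Moreover, almost every $\theta$ is regular.
\end{lemma}

\begin{IEEEproof}
The ladder $\Lambda$, or its inverse, acts on bit strings as $I+N$ over $\mathbb F_2$, where $N$ is the nilpotent shift. Hence $\Lambda^\tau=I$ for $\tau=2^{\lceil\log_2n\rceil}<2n$. A block of $\tau$ repetitions with one nonzero angle implements any one of the rotations, conjugated by any chosen power of $\Lambda$. Conjugation by $\Lambda$ or $\Lambda^{-1}$ maps $Z_{j+1}$ to $Z_jZ_{j+1}$. So every one-qubit gate and every CNOT between neighbors costs $O(n)$ repetitions, up to a phase.

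Every unitary $V$ is a product of $O(4^n)$ one-qubit gates and CNOTs \cite{shende}, and hence of $O(n4^n)$ gates on neighbors. A rotation generated by a Pauli string $\sigma$ needs $O(n)$ such gates, with one variable angle. The ansatz therefore contains the family $V\prod_\sigma e^{-\mathrm it_\sigma\sigma}$. Spare repetitions with zero angles give a power of $\Lambda$, which we absorb when compiling $V$. At $t=0$ the derivatives of the measurement are $(\mathrm i[\sigma,P_c])_c$, and these span the tangent space. Finally, a Jacobian minor that is nonzero at one point is nonzero almost everywhere, because it is analytic.
\end{IEEEproof}

\subsubsection{Loss function}
The cross-entropy is $\cL=-\E\ln q$, where $q$ is the probability given to the true label. In the binary case it is defined on all of $\cE$, with $q=\tr E\rho$ for $y=1$ and $q=1-\tr E\rho$ for $y=-1$.

To compare with a QSVC, we also use the score
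\begin{equation}\label{eq:score}
f=R\,(2\tr P\rho-1)+b,
\end{equation}
with a fixed gain $R>0$, as in \cite{you}, and a trainable bias $b$. The loss is then $\E\varphi(yf)$ for a convex function $\varphi$. The \emph{smoothed hinge} is $\varphi(z)=\int_z^\infty h$, where
\[
h(z)=\min\{1,(1-z)_+\}.
\]
The error rate $\operatorname{err}(f)$ is the weight of the samples with $yf\le0$.

\subsubsection{Optimizer}
We do not fix an optimizer, and study instead the points where a local method can stop. A point is \emph{second-order critical} if the loss is finite, its gradient vanishes and its Hessian is positive semidefinite. Near a regular $\theta$, the map from parameters to measurements has a smooth right inverse. Regular local minima and regular second-order critical points therefore keep these properties on the manifold of measurements. Conversely, by continuity, every $\theta$ that realizes a local minimum on the manifold is a local minimum. We can thus work on the manifold.

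\subsection{Quantum Support Vector Machines}

A QSVC with kernel $\tr(\rho(x)\rho(x'))$ has a score of the form
\begin{equation}\label{eq:svc}
g=\tr W\rho+b',
\end{equation}
where $W$ is a real combination of training states. Its norm in feature space is $\|W\|_F$. Training balances this norm against the hinge loss $H(g)=\E(1-yg)_+$, and the standard guarantee is $\operatorname{err}(g)\le H(g)$.

We allow any Hermitian $W$ in \eqref{eq:svc} and put $W_0=W-(\tr W/d)I$. Since $\|W_0\|\le\|W_0\|_F\le\|W\|_F$, a statement about all scores with $\|W_0\|\le w$ covers all QSVCs of norm at most $w$.

\section{Three-class classification}
\label{sec:three}

Ge et al.\ \cite{ge} give a three-outcome trap for a linear objective in dimension four. We use the same mechanism, an improving cyclic exchange of classes that no pairwise exchange can start. Here it yields a cross-entropy trap whose cost does not decrease with $n$.

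\subsection{Dataset}

Let $n\ge4$ and $t=\lfloor d/15\rfloor$. The ranks $d_0,d_1,d_2$ of the readout are all at least $5t$. Take $d$ equally likely inputs whose states form an orthonormal basis. For example, the ZFeatureMap with one or two repetitions produces such a basis on $\{0,\pi/2\}^n$. Split the basis into the following blocks, with class indices taken modulo three:
\begin{enumerate}
\item \textbf{Noisy blocks} $S_0,S_1,S_2$, each of size $5t$. An input in $S_a$ has label $a$ with probability $9/16$ and label $a+1$ with probability $7/16$.
\item \textbf{Clean blocks} $S'_0,S'_1,S'_2$, possibly empty. The block $S'_c$ has size $d_c-5t$ and label $c$.
\end{enumerate}
Since $d\bmod15=2^{n\bmod4}\le d/16$, the noisy blocks have total weight at least $15/16$.

\subsection{Quantum neural networks}

Choose a Fourier basis in the span of each block. The measurement $P=(P_c)$ assigns $2t$ Fourier vectors of $S_a$ to class $a$ and the other $3t$ to class $a+1$. It assigns all of $S'_c$ to class $c$. Its ranks are $d_c$, and on each input of $S_a$ it gives classes $a$ and $a+1$ the probabilities $2/5$ and $3/5$. Define $P^*$ in the same way, with $2t$ and $3t$ exchanged.

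\subsection{Results}

\begin{theorem}\label{th:three}
For every $n\ge4$, the measurement $P$ is a local minimum of the cross-entropy. Compared with $P^*$, its cross-entropy is higher by at least $\frac{15}{128}\ln\frac32$ and its accuracy is lower by at least $\frac{15}{128}>0.11$.
\end{theorem}

\begin{IEEEproof}
On a noisy block, the losses differ by $(\frac9{16}-\frac7{16})\ln\frac32$. Predicting the most probable class gives accuracy $7/16$ for $P$ and $9/16$ for $P^*$. The two measurements agree on the clean blocks. This proves both gaps.

For a block $S$, let $\gamma(S,c)$ be the frequency of label $c$ divided by its probability under $P$, or zero if the label does not occur. The nonzero values are
\begin{gather*}
\gamma(S_a,a)=\gamma_1=\tfrac{45}{32},\qquad
\gamma(S_a,a+1)=\gamma_2=\tfrac{35}{48},\\
\gamma(S'_c,c)=1.
\end{gather*}
Let $I_S$ project onto the span of $S$, and put $\Phi(P')=\sum_{S,c}\gamma(S,c)\tr(I_SP'_c)$. Convexity of $-\ln$ gives
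\[
\cL(P')-\cL(P)\ge-\bigl(\Phi(P')-\Phi(P)\bigr)/d .
\]
It suffices to show that $\Phi$ has a local maximum at $P$.

Each Fourier vector has a block and a class. Call two of them a \emph{mixed pair} if they differ in both. Every skew-Hermitian matrix is a sum of three: one preserving the blocks, one supported on mixed pairs, and one preserving the classes. By the submersion theorem, every unitary near $I$ is therefore $U=Ve^AV'$, where $V$ commutes with all $I_S$, $V'$ commutes with all $P_c$, and $A$ is small, skew-Hermitian and supported on mixed pairs. The factors $V$ and $V'$ do not affect $\Phi(UPU^\dagger)$. Expanding the squared moduli of the entries of $e^A$ gives
\[
\Phi(UPU^\dagger)-\Phi(P)=\sum_{\{s,s'\}}\kappa_{ss'}|A_{ss'}|^2+O(\|A\|^3).
\]
The sum is over mixed pairs. For a pair with blocks $S,\tilde S$ and classes $c,\tilde c$, the coefficient is
\[
\kappa=\gamma(S,\tilde c)+\gamma(\tilde S,c)-\gamma(S,c)-\gamma(\tilde S,\tilde c).
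\]

Any two noisy blocks can be written as $S_a,S_{a+1}$. Their class pairs $(a,a+1)$, $(a,a+2)$ and $(a+1,a+2)$ give $\gamma_2-2\gamma_1$, $-\gamma_1-\gamma_2$ and $\gamma_1-2\gamma_2=-5/96$. A noisy and a clean block give at most $\gamma_1-\gamma_2-1=-31/96$. Two clean blocks give $-2$. All coefficients are negative, so $P$ is a local maximum of $\Phi$.
\end{IEEEproof}

By Lemma~\ref{lem:ansatz}, this trap occurs at a regular point of EfficientSU2 for every $L\ge L_*$.

\section{Binary classification}
\label{sec:two}

\subsection{Quantum neural networks}

Consider an objective $F(P)=\E\,\ell(p)$, where $p=\tr P\rho$. The function $\ell$ may depend on the sample, and is convex and smooth near the current value of $p$. Put $G=\E[\ell'(p)\rho]$.

The tangent directions at $P$ are given by the matrices $X=QXP$, through the curves $P_t=e^{tA}Pe^{-tA}$ with $A=X-X^\dagger$. At $t=0$,
\[
\dot P=X+X^\dagger,\qquad \ddot P=2(XX^\dagger-X^\dagger X).
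\]
Thus $P$ is critical exactly when $[G,P]=0$. In that case, choose orthonormal eigenvectors $u_1,\dots,u_k$ of $G$ in the range of $P$, with eigenvalues $\lambda_i$, and $v_1,\dots,v_k$ in the range of $Q$, with eigenvalues $\mu_j$. For $X=\sum X_{ij}v_ju_i^\dagger$,
\begin{equation}\label{eq:hess}
\ddot F=\E\bigl[\ell''\,(\tr\rho\dot P)^2\bigr]+2\sum_{i,j}(\mu_j-\lambda_i)|X_{ij}|^2 .
\end{equation}

Our upper bounds rest on a relation between three numbers:
\begin{gather*}
M=\E[\ell''(p)\,p(1-p)],\\
T=\tr G(Q-P)=\E[\ell'(p)(1-2p)],\\
\Delta=\max_{E\in\cE}\tr G(P-E)\ge0 .
\end{gather*}
The last is the usual Frank--Wolfe gap. If $F$ is convex on $\cE$, then $F(P)-\min_\cE F\le\Delta$.

\begin{lemma}\label{lem:key}
At every second-order critical point of $F$ on $\cP$,
\[
kT\ge-M\qquad\text{and}\qquad k\Delta^2\le M\,(2\Delta+T_+).
\]
\end{lemma}

\begin{IEEEproof}
Average \eqref{eq:hess} over $X=v_ju_i^\dagger$ and $X=\mathrm iv_ju_i^\dagger$. Since $\ddot F\ge0$ and $\rho\succeq0$,
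\[
\lambda_i-\mu_j\le\E\bigl[\ell''|u_i^\dagger\rho v_j|^2\bigr]
\le\E\bigl[\ell''(u_i^\dagger\rho u_i)(v_j^\dagger\rho v_j)\bigr].
\]
The right-hand sides are nonnegative and sum to $M$. Hence, for every set $\Omega$ of pairs,
\begin{equation}\label{eq:sum}
\sum_{(i,j)\in\Omega}(\lambda_i-\mu_j)\le M .
\end{equation}
Taking all pairs gives $-kT\le M$.

The minimum of $\tr GE$ over $\cE$ is the sum of the $k$ smallest eigenvalues of $G$, because in an eigenbasis the diagonal entries of $E$ lie in $[0,1]$ and sum to $k$. So there are index sets $J,J'$ of a common size $m$ with
\[
\Delta=\sum_{i\in J}\lambda_i-\sum_{j\in J'}\mu_j .
\]
Taking $\Omega=J\times J'$ in \eqref{eq:sum} gives $m\Delta\le M$.

Next, the sum of $\lambda_i-\mu_j$ over the pairs with $i\notin J$ and $j\notin J'$ equals $(k-m)(-T-\Delta)$. Taking for $\Omega$ all the other pairs gives
\[
(k-m)\Delta-mT\le M .
\]
Adding the two inequalities yields $k\Delta\le2M+mT_+$. Multiply by $\Delta$ and use $m\Delta\le M$ once more.
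\end{IEEEproof}

For the lower bounds, let $\Psi_{ij}(p)$ denote the four equally weighted states
\[
\sqrt p\,u_i+\omega\sqrt{1-p}\,v_j,\qquad\omega\in\{\pm1,\pm\mathrm i\}.
\]
Averaging over $\omega$ gives
\begin{equation}\label{eq:avg}
\begin{aligned}
\E_\omega\,\rho&=p\,u_iu_i^\dagger+(1-p)\,v_jv_j^\dagger,\\
\E_\omega\tr\rho\dot P&=0,\\
\E_\omega(\tr\rho\dot P)^2&=2p(1-p)|X_{ij}|^2 .
\end{aligned}
\end{equation}

\subsection{Results for the cross-entropy}

\begin{theorem}\label{th:ce}
Let $n\ge5$.
\begin{enumerate}
\item For every binary dataset and feature map, every regular second-order critical point $\theta$ satisfies
\[
\cL(P(\theta))-\min_{E\in\cE}\cL(E)\le\frac1{2^{(n+1)/2}-2}.
\]
\item For every $P\in\cP$ there is a dataset of pure states for which $P$ is a strict local minimum on $\cP$ and
\[
\cL(P)-\min_{P'\in\cP}\cL(P')\ge\frac1{2^{(n+1)/2}+3}.
\]
\end{enumerate}
\end{theorem}

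\begin{IEEEproof}
Note that $2^{(n+1)/2}=2\sqrt k$.

1) Here $\ell'=-y/q$ and $\ell''=1/q^2$. These are unbounded, but they satisfy an exact identity:
\[
M=\E\frac{1-q}q,\qquad T=\E\frac{2q-1}q=1-M .
\]
If $M\le1$, Lemma~\ref{lem:key} gives
\[
k\Delta^2\le M(1+2\Delta-M)\le\tfrac14(1+2\Delta)^2,
\]
so $\Delta\le1/(2\sqrt k-2)$. If $M>1$, the lemma gives $M\le k/(k-1)$ and $\Delta\le2M/k\le2/(k-1)$. This is at most $1/(2\sqrt k-2)$ because $k\ge9$. Convexity of $\cL$ finishes this part.

2) Take any orthonormal bases $u_i$ and $v_j$ of the ranges of $P$ and $Q$. Put
\[
m=\lceil\sqrt k\,\rceil,\quad q_0=\frac m{2m+1},\quad r=\frac{1-q_0}{q_0}=1+\frac1m,
\]
and define $\alpha$ by $2\alpha\,(m^2+(k-m)r)=1$. The dataset has two parts:
\begin{itemize}
\item For all $i,j\le m$, the group $\Psi_{ij}(q_0)$ with label $+1$ and the group $\Psi_{ij}(1-q_0)$ with label $-1$. Each group has weight $\alpha$.
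\item For all $i>m$, the state $u_i$ with label $+1$ and the state $v_i$ with label $-1$. Each has weight $\alpha r$.
\end{itemize}
Under $P$, the true label has probability $q_0$ in the first part and $1$ in the second. By \eqref{eq:avg}, $G$ is diagonal in our basis, so $P$ is critical. The eigenvalues are
\[
\lambda_i=-\mu_i=\begin{cases}m\alpha(r-1)=\alpha,&i\le m,\\-\alpha r,&i>m.\end{cases}
\]
The first term of \eqref{eq:hess} equals $4\alpha r\sum_{i,j\le m}|X_{ij}|^2$. The total coefficient of $|X_{ij}|^2$ is therefore $4\alpha(r-1)$, $2\alpha(r-1)$ or $4\alpha r$, according as both, one or neither of $i,j$ is at most $m$. All three are positive, so $P$ is a strict local minimum.

Now replace $u_i$ by $v_i$ in the range of $P$, for all $i\le m$. This changes $q_0$ to $1-q_0$ in the first part and leaves the second part unchanged. The loss falls by $2\alpha m^2\ln r$. Since $(k-m)r\le m^2-1$, we have $2\alpha m^2>1/2$. Since $\ln(1+1/m)\ge2/(2m+1)$, the decrease is at least $1/(2m+1)\ge1/(2\sqrt k+3)$.
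\end{IEEEproof}

For five qubits, the proof places the worst excess cross-entropy between $1/9$ and $1/6$.

\subsection{Results against quantum kernels}

We now compare the scores \eqref{eq:score} and \eqref{eq:svc} on the same dataset and feature map.

\begin{theorem}\label{th:svc}
Let $(\theta,b)$ be a local minimum of $\E\varphi(yf)$ with $\theta$ regular.
\begin{enumerate}
\item Suppose $\varphi\ge0$ is convex and $\varphi'$ is $\beta$-Lipschitz. For every $g$ with $\|W_0\|\le R$,
\[
\E\varphi(yf)\le\E\varphi(yg)+2R\sqrt{\frac{\beta\varphi(0)}{2^n}}+\frac{4\beta R^2}{2^n}.
\]
\item Suppose $\varphi$ is the smoothed hinge. For every $g$ with $\|W_0\|\le R/2$,
\[
\operatorname{err}(f)\le\E\,h(yf)^2\le H(g)+\frac{4R^2}{2^n}.
\]
\end{enumerate}
\end{theorem}

\begin{IEEEproof}
Write $z=yf$ for the current margin of a sample. Replace its loss at margin $z'$ by the upper bound
\[
\varphi(z)+\varphi'(z)(z'-z)+\tfrac\beta2(z'-z)^2,
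\]
which is exact at $z'=z$. With $b$ fixed, $P$ is still a local minimum. Lemma~\ref{lem:key} thus applies with $\ell'=2Ry\varphi'(z)$ and $\ell''=4\beta R^2$. Stationarity in $b$ gives $\E[y\varphi'(z)]=0$, and hence
\[
M\le\beta R^2,\qquad T=-2\,\E[z\varphi'(z)].
\]
Any score $\tilde g$ of the form \eqref{eq:svc} with $\|\tilde W_0\|\le R$ equals $R(2\tr E\rho-1)$ plus a constant, where $E=(I+\tilde W_0/R)/2\in\cE$. Using stationarity in $b$ again,
\begin{equation}\label{eq:cmp}
\E\bigl[\varphi'(z)(z-y\tilde g)\bigr]=\tr G(P-E)\le\Delta .
\end{equation}

1) By convexity and \eqref{eq:cmp}, the excess loss is at most $\Delta$. Convexity also gives $-z\varphi'(z)\le\varphi(0)-\varphi(z)$, so $T\le2\varphi(0)$. Lemma~\ref{lem:key} implies $\Delta\le2M/k+\sqrt{MT_+/k}$, and the claim follows.

2) Here $\beta=1$ and $\varphi'=-h$, so $T=2\,\E[zh(z)]$. Put $e=\E\,h(z)^2$. Since $h(z)=1$ for $z\le0$, we have $\operatorname{err}(f)\le e$. Apply \eqref{eq:cmp} to $\tilde g=2g$. As $0\le h\le1$, this gives
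\[
\E[h(z)(2-z)]\le\Delta+2H(g).
\]
Checking the ranges $z\le0$, $0\le z\le1$ and $z\ge1$ shows that $h(z)(2-z)\ge2h(z)^2+(zh(z))_+$. Therefore
\begin{equation}\label{eq:self}
2e+T_+/2\le\Delta+2H(g).
\end{equation}
If $e\le H(g)$, we are done. Otherwise \eqref{eq:self} gives $T_+\le2\Delta$, and Lemma~\ref{lem:key} gives $\Delta\le4M/k\le8R^2/d$. Substituting this into \eqref{eq:self} yields $e\le H(g)+4R^2/d$.
\end{IEEEproof}

The operator norm makes this stronger than a comparison with QSVCs of the same norm. Take a uniformly weighted orthonormal basis with balanced labels. The matrix $W=\sum_iy_i\rho_i$ has $\|W_0\|=1$ and zero hinge loss. With $R=2$, every regular local minimum thus has error at most $16/2^n$. By the Cauchy--Schwarz inequality, every QSVC on these data has $H(g)\ge1-\|W\|_F/2^{n/2}$, so it needs exponential norm to obtain a small hinge loss.

The guarantee extends to unseen data.

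\begin{corollary}
Fix $R$ and draw $N$ independent training samples. With probability at least $1-\delta$, every $f$ and $g$ as in part 2 of Theorem~\ref{th:svc} satisfy
\begin{multline*}
\operatorname{err}_{\rm test}(f)\le H(g)+\frac{4R^2}d\\
+\frac{4(R\sqrt d+R+1)}{\sqrt N}+\sqrt{\frac{\ln(1/\delta)}{2N}} .
\end{multline*}
\end{corollary}

\begin{IEEEproof}
Clipping $b$ to $[-R-1,R+1]$ does not change $h(yf)$. For independent uniform signs $\epsilon_i$, the expected trace norm of $\sum_i\epsilon_i\rho_i$ is at most $\sqrt d\,\E\|\sum_i\epsilon_i\rho_i\|_F\le\sqrt{dN}$. The clipped scores therefore have Rademacher complexity at most $(R\sqrt d+R+1)/\sqrt N$. We use two standard facts \cite{mohri}. Composition with the $2$-Lipschitz function $h^2$ at most doubles this complexity. For a $[0,1]$-valued class, with probability at least $1-\delta$, each expectation exceeds its sample mean by at most twice the complexity plus $\sqrt{\ln(1/\delta)/(2N)}$.
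\end{IEEEproof}

Finally, the term $R^2/2^n$ is optimal up to its constant.

\begin{theorem}\label{th:tight}
Let $16\le R\le2^{n/2}$. There is a dataset of pure states on which a QSVC of norm at most $R/2$ has zero hinge loss, while the smoothed hinge loss has a strict local minimum on $\cP\times\mathbb R$ with error at least $R^2/(16\cdot2^n)$.
\end{theorem}

\begin{IEEEproof}
Fix $P$, bases $u_i,v_j$ as before, and $b=0$. Put
\begin{gather*}
\varepsilon=\frac{R^2}{16d},\qquad s=\frac\varepsilon R,\qquad\eta=\frac4R,\\
a=\frac{1-2\varepsilon}{1+s},\qquad p_0=\frac12-\frac{1-s}{2R}.
\end{gather*}
Then $\frac12\le a\le1$ and $\eta\le\frac14\le p_0\le\frac12$. Let $\chi$ range uniformly over the states $(u_i\pm v_i)/\sqrt2$ with $i\ge2$. Their mean density matrix is
\[
\bar\rho=(I-u_1u_1^\dagger-v_1v_1^\dagger)/(d-2).
\]
The dataset has three groups, each with uniform weights inside it:
\begin{enumerate}
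\item The states $\sqrt\eta\,u_1\pm\sqrt{1-\eta}\,\chi$, with label $-1$ and total weight $\varepsilon$. Here $z=-4$ and $h=1$.
\item The states $\chi$, with label $+1$ and total weight $\varepsilon+as$. Here $z=0$ and $h=1$.
\item The states $\Psi_{1j}(p_0)$ for $1\le j\le k$, with label $-1$ and total weight $a$. Here $z=1-s$ and $h=s$.
\end{enumerate}
The first group is misclassified, so the error is at least $\varepsilon$. The score $g=1-\frac R2u_1^\dagger\rho u_1$ has $yg\ge1$ on every sample and $\|W\|_F=R/2$. Projecting $W$ onto the span of the training density matrices preserves these scores and does not increase the norm. This gives the required QSVC.

The bias is stationary because $\E[yh]=0$. Also,
\begin{multline*}
G=-2R\,\E[yh\rho]=(8+2ap_0)\varepsilon\,u_1u_1^\dagger\\
-(8+2a)\varepsilon\,\bar\rho+\frac{2a\varepsilon(1-p_0)}k\,Q .
\end{multline*}
This matrix is diagonal in our basis. It has $\mu_j>\lambda_i$ for all $j$ and all $i\ge2$, and $\lambda_1-\mu_j\le10\varepsilon$ for all $j$.

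Replace the losses of the first two groups by their tangent lines. The result is a lower bound on the objective that is smooth near $(P,0)$, has the same value there, and has a critical point there. By \eqref{eq:hess} and \eqref{eq:avg}, its second derivative in the direction $(X,\dot b)$ is
\begin{multline*}
a\dot b^2+\frac{8aR^2p_0(1-p_0)}k\sum_j|X_{1j}|^2\\
+2\sum_{i,j}(\mu_j-\lambda_i)|X_{ij}|^2 .
\end{multline*}
The middle coefficient is at least $3R^2/(2d)=24\varepsilon$, while $2(\mu_j-\lambda_1)\ge-20\varepsilon$. The form is thus positive definite, and $(P,0)$ is a strict local minimum.
\end{IEEEproof}

\section{Discussion and conclusions}
\label{sec:disc}

Table~\ref{tab:sum} collects the bounds. The encodings in \cite{source} use one qubit per feature. If complexity is measured by the number of features, the trend reported there becomes a theorem for deep binary VQCs: their regular local minima approach a common optimal loss, and they match the guarantee of every QSVC of norm $o(2^{n/2})$. The number of classes also matters, and the two benchmarks in \cite{source} differ in this respect. We do not claim that this caused the observed difference.

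\begin{table}[htbp]
\setlength{\tabcolsep}{3pt}
\centering
\renewcommand{\arraystretch}{1.7}
\begin{tabular}{|l|c|c|}
\hline
\textbf{Worst-case gap} & \textbf{At least} & \textbf{At most}\\ \hline
Cross-entropy, 2 classes & $\frac1{2^{(n+1)/2}+3}$ & $\frac1{2^{(n+1)/2}-2}$\\ \hline
Error minus QSVC hinge loss & $R^2/2^{n+4}$ & $R^2/2^{n-2}$\\ \hline
Cross-entropy, 3 classes & $0.047$ & --\\ \hline
Accuracy, 3 classes & $15/128$ & --\\ \hline
\end{tabular}
\caption{Gaps at regular local minima, in the parameter ranges of Theorems \ref{th:three}--\ref{th:tight}}
\label{tab:sum}
\end{table}

The main restriction is depth. In the binary case, regularity needs at least $\dim\cP=4^n/2$ parameters. This is $512$ for five qubits, so the $110$-parameter MNIST-PCA circuit of \cite{source} is not covered.

Some exponential cost is unavoidable. Suppose that an ansatz with $D$ Pauli rotation gates and otherwise fixed gates reaches cross-entropy $o(1)$ on every balanced labeling of an orthonormal basis. Then all but $o(d)$ inputs have $q\ge3/4$. Each probability is $1$-Lipschitz in each angle, so these inputs stay correctly classified when the angles are rounded to multiples of $1/(5D)$. There are $O(D)^D$ rounded circuits. Each serves at most $2^{o(d)}$ of the $2^{d-o(d)}$ labelings, and hence $D\log D=\Omega(2^n)$.

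Non-regular points may still be poor local minima. By Lemma~\ref{lem:ansatz} and Theorem~\ref{th:ce}, however, a binary classifier whose finite cross-entropy exceeds our bound has another EfficientSU2 parametrization, at the same depth $L\ge L_*$, with a nonzero gradient or a direction of negative curvature. The examples in Theorems~\ref{th:ce} and~\ref{th:tight} use specially chosen states, so a particular feature map may admit better bounds. We make no claim about training time, which barren plateaus can make exponential \cite{mcclean}, or about a computational advantage over classical models.

In summary:
\begin{itemize}
\item For two classes, the worst regular local minimum has excess cross-entropy $(1+o(1))2^{-(n+1)/2}$.
\item Regular local minima of the smoothed hinge loss meet the QSVC error guarantee up to a term of exact order $R^2/2^n$.
\item For three classes read from one circuit, a constant loss of accuracy is possible for every $n\ge4$ and at every large depth.
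\end{itemize}

Three questions remain for future work:
\begin{itemize}
\item \textbf{Specific feature maps}: whether product encodings such as the ZFeatureMap give a better exponent.
\item \textbf{Shallow circuits}: which assumptions on the data give similar bounds at polynomial depth.
\item \textbf{Multiclass readouts}: whether one-versus-rest VQCs, each covered by the binary theorems, outperform a single multiclass circuit in practice.
\end{itemize}

\end{document}
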